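\documentclass[12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}
\let\p\partial
\let\la\lambda
\let\eps\varepsilon
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Darboux integrability of sums of minors:\\ new equations and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study equations stating that a linear combination of $N\times N$ minors of a 2D Wronskian, Wronskian--Casoratian or Casoratian matrix is constant. Two series of such equations, defined for every $N$, and two exceptional bilinear families, labelled $G_2$ and $B_3$, are shown to be Darboux integrable in the continuous, semi-discrete and lattice settings. The determinant of Demskoi and Tran is the first member of the first series. For hyperbolic partial differential equations the list is proved to be complete up to linear substitutions, with no restriction on $N$ or on the order. When the constant is non-zero, only the determinant and one bilinear series remain.
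\end{abstract}

\section{Introduction}
Let $u$ depend on two variables $x$ and $t$, each continuous or discrete, and let $D_x$, $D_t$ be the corresponding derivatives or shifts. The subject of this paper is the equation
\begin{equation}
E\equiv\sum_{{\bf i},{\bf j}}c_{\bf ij}\det(u_{ij})_{i\in{\bf i},\,j\in{\bf j}}=\beta,\qquad u_{ij}=D_x^iD_t^ju. \label{main}
\end{equation}
The sum is finite, ${\bf i}$ and ${\bf j}$ are sets of $N\ge2$ non-negative integers, and $c_{\bf ij},\beta\in\C$.

The best known equation of this form is $w_N=\beta$, where $w_n=\det(u_{ij})_{i,j<n}$. Its continuous version goes back to Darboux \cite{darb} and is equivalent to the open 2D Toda lattice; see \cite{lez,dem} for its solutions and integrals. Demskoi and Tran \cite{dt} proved that $w_N=\beta$ is Darboux integrable in all three settings.

Related work has dealt mostly with systems of second order equations. Darboux integrable exponential systems were classified in \cite{sy}, and discrete versions were proposed in \cite{hzy,ghy}. Smirnov proved their integrability for the series $A$ and $C$ \cite{sm1} and, in the semi-discrete case, for all simple Lie algebras \cite{sm2}. The determinants $w_n$ were used again for another lattice in \cite{fsy} and for new second order equations in \cite{st}. Less is known about scalar hyperbolic equations of higher order (see \cite{as} for order three), and we know of no earlier study of the class (\ref{main}) as a whole.

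We extend the theorem of \cite{dt} in two ways. First, we construct four families of Darboux integrable equations (\ref{main}) in all three settings (Theorems \ref{t1} and \ref{t3}). Second, we prove that in the continuous case there are no others, up to linear substitutions (Theorems \ref{t2} and \ref{t3}). For example,
\begin{equation}
uu_{xxxt}-u_{xxx}u_t+c\,(u_xu_{xxt}-u_{xx}u_{xt})=\beta \label{ex}
\end{equation}
is Darboux integrable exactly when $c=-1$, or when $\beta=0$ and $c\in\{0,-2\}$. The value $c=-2$ is exceptional. There the left-hand side is the third transvectant of binary sextics, which is known to give the octonionic cross product \cite{dix}. The integral then leads to a seventh order operator of the kind that Katz associated with the group $G_2$ \cite{katz}.

Section \ref{s2} explains the method on an example, and Section \ref{s3} constructs the integrals for $\beta=0$. Necessary conditions are derived in Section \ref{s4} and solved in Section \ref{s5}. The last two sections treat $\beta\ne0$ and general solutions.

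\section{Integrals of a bilinear equation}\label{s2}
Let $p$ and $q$ be the largest row and column indices in $E$. We always assume that (\ref{main}) is hyperbolic with characteristic variables $x,t$, in the sense that $E_{pq}=\p E/\p u_{pq}\ne0$. In a discrete direction the smallest index is normalised to $0$, and $E$ must also depend on the corresponding corner entries. The $u_{ij}$ with $0\le i<p$ or $0\le j<q$ are the dynamical variables. By virtue of the equation, $D_x$ and $D_t$ act on the field $\mathcal F$ of rational functions of these variables.

A {\it $t$-integral} is a locally analytic function $J$ of $x$, $t$ and finitely many dynamical variables such that $D_tJ=0$, or $D_tJ=J$ if $t$ is discrete. Several $t$-integrals are {\it independent} if they and their images under all powers of $D_x$ are functionally independent in the dynamical variables. The $x$-integrals are defined symmetrically. The equation is {\it Darboux integrable} if it has $q$ independent $t$-integrals and $p$ independent $x$-integrals.

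Take (\ref{ex}) with $c=-1$. Its $x$-derivative is
$$uu_{xxxxt}-u_{xxxx}u_t=0,$$
so $J=u_{xxxx}/u$ is a $t$-integral. Hence the fifth row of $(u_{ij})$ is $J$ times the first, and $w_5=0$. The integrals found in \cite{dt} for a vanishing determinant now supply the $x$-integrals. The next lemma states this in general.

\begin{lemma}\label{l1}
Suppose that $Lu=0$ in $\mathcal F$, where $L\ne0$ is a linear operator in $D_x$ whose coefficients are $t$-integrals. Then the matrix $(u_{ij})_{i,j\ge0}$ has finite rank $n$, $w_n\ne0$, and the equation is Darboux integrable. Complete sets of integrals can be chosen among the ratios of minors $I_s$, $J_s$ defined by
\begin{equation}
u_{in}=\sum_{s<n}I_su_{is},\qquad u_{nj}=\sum_{s<n}J_su_{sj}. \label{IJ}
\end{equation}
\end{lemma}
\pf Since $LD_t^ju=0$ for all $j$, some row depends on the preceding ones. Applying $D_x$ shows that once this happens for one row, it happens for all later rows. So the rank $n$ is finite and the first $n$ rows are independent. The same holds for columns, whence $w_n\ne0$.

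Applying $D_x$ to the first relation in (\ref{IJ}) shows that the $I_s$ are $x$-integrals. The elements $u_{00},\dots,u_{p-1,0}$ and their images under powers of $D_t$ are algebraically independent, yet each of these $p$ elements satisfies an ordinary equation with coefficients $I_s$. Thus the $I_s$ generate a field of differential (difference) transcendence degree at least $p$, and $p$ of them are independent. The argument for $J_s$ is the same. \hfill$\square$

\medskip
{\bf Remark.} After the first step only the finiteness of the rank was used. This property is preserved by the substitution
\begin{equation}
u\to R(D_x)\tilde R(D_t)u, \label{pot}
\end{equation}
where $R,\tilde R$ are non-zero polynomials with constant coefficients, and by $u\to e^{cx}u$.

\section{Integrals for vanishing sums of minors}\label{s3}
Write $D=D_x$. Put $\nabla=D$, $D^*=-D$ if $x$ is continuous, and $\nabla=D-1$, $D^*=D^{-1}$ if $x$ is discrete. An {\it $N$-form} is a skew-symmetric $N$-linear differential or difference expression in functions of $x$. Thus 1-forms are linear operators, and
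$$(P_1\wedge\dots\wedge P_N)(v_1,\dots,v_N)=\det(P_iv_j).$$
We abbreviate $[ij]=D^i\wedge D^j$. Each form $\Xi\ne0$ with constant coefficients gives an equation of class (\ref{main}):
\begin{equation}
\Xi[u]\equiv\Xi(u,D_tu,\dots,D_t^{N-1}u)=\beta. \label{xi}
\end{equation}
An operator $P$ with constant coefficients is {\it even} if $P(D^*)=P(D)$. For even $P$ and $Q$, Lagrange's identity gives a 2-form $\omega$ with
\begin{equation}
\nabla\omega=Q\wedge P. \label{om}
\end{equation}

\begin{theorem}\label{t1}
Let $x$ and $t$ each be continuous or discrete. Equation (\ref{xi}) with $\beta=0$ is Darboux integrable for every non-zero form of the following types.
\begin{itemize}
\item[$A$:] $\Xi=P_1\wedge\dots\wedge P_N$, with arbitrary constant coefficient operators $P_i$.
\item[$C$:] $\Xi=Q\wedge DQ\wedge\dots\wedge D^{l-1}Q\wedge\omega^j$, where $l\ge0$, $j\ge1$, $l+2j=N$, and $\omega^j$ is the exterior power of the form (\ref{om}).
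\item[$G_2$:] $\Xi=[03]-2[12]-a[01]$ for continuous $x$,\\
$\Xi=[02]+[03]+[13]+(1-a)[12]$ for discrete $x$.
\item[$B_3$:] $\Xi=[14]-2[23]-a[12]+b[01]$ for continuous $x$,\\
$\Xi=[02]+[24]-[04]+b[13]-a([12]+[23])$ for discrete $x$.
\end{itemize}
Here $a$ and $b$ are arbitrary constants.
\end{theorem}
In each case we construct the operator $L$ of Lemma \ref{l1}.

\subsection{Recurrent formulas for the two series}
Let $\mathcal J\subset\mathcal F$ be the field of $t$-integrals. Call a non-zero form with coefficients in $\mathcal J$ {\it admissible} if it is a product of 1-forms or a constant multiple of
$$\theta_{l,j}=f\wedge Df\wedge\dots\wedge D^{l-1}f\wedge\omega^j,\qquad\text{where }\nabla\omega=f\wedge g$$
for some 1-forms $f,g$. Suppose that $\theta[u]=0$ for an admissible form $\theta$ of degree $n\ge2$. We show that the same holds for an admissible form of degree $n-1$. After $N-1$ steps this produces $L$.

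Evaluation on $u,\dots,D_t^{n-1}u$ turns forms into exterior forms on $W=\mathcal F^n$. There $\theta$ and its derivatives or shifts vanish. We shall find $(n-1)$-forms $\eta,\eta'$ that are linearly dependent on $W$, such that $\eta'$ and all $\eta+\alpha\eta'$ with $\alpha\in\mathcal J$ are admissible. Since $D_t(\eta[u])$ is the value of $\eta$ on another $n-1$ basis vectors of $W$, the dependence gives
$$\eta'[u]\,D_t(\eta[u])=\eta[u]\,D_t(\eta'[u]).$$
Hence either $\eta'[u]=0$, or
\begin{equation}
\alpha=-\eta[u]/\eta'[u] \label{rec}
\end{equation}
is a $t$-integral and $(\eta+\alpha\eta')[u]=0$. Either alternative completes the step.

{\it Products.} If $\theta=\varphi\wedge P_{n-1}\wedge P_n$ is a product of 1-forms, take $\eta=\varphi\wedge P_{n-1}$ and $\eta'=\varphi\wedge P_n$.

{\it The case $l=0$.} Take $\eta=f\wedge\omega^{j-1}$ and $\eta'=g\wedge\omega^{j-1}$. The required forms are non-zero because $\nabla\theta=jf\wedge g\wedge\omega^{j-1}$ is a non-zero form, and they are admissible because $\nabla\omega=(f+\alpha g)\wedge g$. On $W$, either $\omega^{j-1}=0$, or $\omega$ has a two-dimensional kernel on which $f\wedge g$ vanishes. In both cases $\eta,\eta'$ are dependent.

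{\it The case $l,j\ge1$.} Put $\varphi=f\wedge\dots\wedge D^{l-2}f$ and $f_1=D^{l-1}f$. Put $f_2=D^lf$ for continuous $x$ and $f_2=D^{-1}f$ for discrete $x$. Take
$$\eta=\varphi\wedge\omega^j,\qquad \eta'=j\,\varphi\wedge f_1\wedge f_2\wedge\omega^{j-1}.$$
Up to sign, $f_1\wedge\eta=\theta$, and $f_2\wedge\eta$ is $D\theta$ or $D^{-1}\theta$ respectively. Both vanish on $W$. If $\eta\ne0$ on $W$, then $f_1$ and $f_2$ vanish on its one-dimensional kernel, and so $\eta'$ is a multiple of $\eta$ on $W$.

Up to a constant factor and a shift, $\eta'$ is $\theta_{l+1,j-1}$. It is a non-zero form, since restriction to a hyperplane lowers the rank of a 2-form by at most two. Finally, $\eta+\alpha\eta'=\varphi\wedge\tilde\omega^j$, where
$$\tilde\omega=\omega+\sum_{i=0}^{l-1}D^{l-1-i}f\wedge(D^*)^i(\alpha f_2).$$
Under $\nabla$ the sum telescopes to a form divisible by $f$. Also $f_1\wedge(\eta+\alpha\eta')=\pm\theta\ne0$. So $\eta+\alpha\eta'$ is admissible, which settles types $A$ and $C$.

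\subsection{Exceptional equations}
Write $u_i=D^iu$ and $v_i=D^iv$. We shall find a function $J(u)$, homogeneous of degree zero, whose derivative in the direction $v$ vanishes whenever $\Xi(u,v)=0$. Then $J(u+\eps v)=J(u)$ for all $\eps$, and so $J(v)=J(u)$. Thus $J$ is a $t$-integral for both kinds of $t$.

\subsubsection*{Continuous $x$.}
For type $B_3$ let
$$K(u,v)=\sigma_8-2a\sigma_6+(a^2+2b)\sigma_4-2ab\,\sigma_2+b^2u_0v_0,\qquad \sigma_n=\sum_{i=1}^{n-1}(-1)^{i-1}u_iv_{n-i}.$$
This form is symmetric. The derivatives of $\Xi=\Xi(u,v)$ are
\begin{align*}
\Xi'&=[15]-[24]-a[13]+b[02],\\
\Xi''&=[16]-[34]-a([14]+[23])+b([03]+[12]),\\
\Xi'''&=[17]+[26]-[35]-a([15]+2[24])+b([04]+2[13]).
\end{align*}
Using $u_i[jk]-u_j[ik]+u_k[ij]=0$, we obtain
\begin{align*}
&u_1\Xi'''-2u_2\Xi''+(2u_3-au_1)\Xi'-(u_4-au_2+bu_0)\Xi\\
&\quad=u_1[17]-u_2[16]+u_3[15]-u_4[14]+u_5[13]-u_6[12]\\
&\qquad-2a(u_1[15]-u_2[14]+u_3[13]-u_4[12])+(a^2+2b)(u_1[13]-u_2[12])-b^2u_0[01].
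\end{align*}
The right-hand side equals $u_1K(u,v)-v_1K(u,u)$. Hence $J=K(u,u)/u_1^2$ has the required property. Differentiating $Ju_1^2=K(u,u)$ gives the linear equation
\begin{equation}
(D^4-aD^2+b)^2u=Ju_{xx}+\tfrac12J_xu_x. \label{lin1}
\end{equation}
For $b=0$ all these formulas involve only $u_x$ and its derivatives. Renaming $u_x$ as $u$ gives type $G_2$.

\subsubsection*{Discrete $x$.}
Put
$$\xi_k=u_{k+1}-u_{k-1},\quad r_k=bu_{k-1}-au_k,\quad \zeta_k=v_{k+1}-v_{k-1},\quad s_k=bv_{k-1}-av_k.$$
The shifts of the form $B_3$ are $\Xi_k=\xi_{k-1}\zeta_{k+1}-\xi_{k+1}\zeta_{k-1}+r_k\zeta_k-\xi_ks_k$. Let
$$K(u,v)=\xi_1\zeta_{-2}+\xi_{-1}\zeta_2+\xi_3\zeta_0-a(\xi_1\zeta_{-1}+\xi_2\zeta_0)+(bu_0-au_1)(bv_1-av_0).$$
We claim that
\begin{equation}
\xi_0K(u,v)-\zeta_0K(u,u)=\xi_{-1}\Xi_1-\xi_1\Xi_{-1}-r_1\Xi_0. \label{did}
\end{equation}
Both sides are linear in $v$ and vanish at $v=u$, so we may assume $\zeta_0=0$. Then
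\begin{gather*}
\Xi_1=\xi_0\zeta_2+r_1\zeta_1-\xi_1s_1,\qquad \Xi_0=\xi_{-1}\zeta_1-\xi_1\zeta_{-1}-\xi_0s_0,\\
\Xi_{-1}=-\xi_0\zeta_{-2}+(r_1+a\xi_0)\zeta_{-1}-\xi_{-1}s_1,
\end{gather*}
and both sides equal $\xi_0(\xi_1\zeta_{-2}+\xi_{-1}\zeta_2-a\xi_1\zeta_{-1}+r_1s_0)$.

The reflection $u_k\to u_{1-k}$, $v_k\to v_{1-k}$ sends $\Xi_k$ to $-\Xi_{1-k}$ and $K(u,v)$ to $K(v,u)$. When all $\Xi_k$ vanish, (\ref{did}) and its reflection give
$$K(u,v)+K(v,u)=(\zeta_0/\xi_0+\zeta_1/\xi_1)K(u,u).$$
So $J=K(u,u)/(\xi_0\xi_1)$ has the required property. Applying $1-D^{-1}$ to $J\xi_0\xi_1=K(u,u)$ and dividing by $\xi_0$, we get
\begin{equation}
\xi_3-\xi_{-3}-a(\xi_2-\xi_{-2})+br_1-ar_0=J\xi_1-D^{-1}(J)\xi_{-1}. \label{lin2}
\end{equation}
For $a=b$ everything depends only on $(D-1)u$, and renaming it as $u$ gives type $G_2$. Theorem \ref{t1} is proved.

\section{Necessary conditions}\label{s4}
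In this section and the next, both variables are continuous. Let $\Bbbk\subset\C$ be a countable algebraically closed field containing the coefficients. Numbers are {\it generic} if they are algebraically independent over $\Bbbk$. When generic numbers are fixed as parameters, $\Bbbk$ is enlarged to contain them.

Put $e_\la=e^{\la x}$. The {\it symbol} $F$ of a form $\Xi$ is the skew-symmetric polynomial defined by
$$\Xi(e_{\la_1},\dots,e_{\la_N})=F(\la_1,\dots,\la_N)\,e_{\la_1+\dots+\la_N}.$$
A {\it slice} of $F$ is obtained by fixing generic values of $\la_3,\dots,\la_N$. We call $F$ {\it trivial} if
$$F=\prod_{i<j}(\la_j-\la_i)\prod_iR(\la_i).$$
By symmetry, $F$ is trivial if and only if its slice is.

\subsection{The linearised equation}
For $k\ge p$ consider the arrays $(u_{ij})_{i\le k,\,j<q}$ with $E_{pq}\ne0$. Since $E$ is affine in the last column, $D_t$ acts on them as $Z+\sum_{i<p}u_{iq}Z_i$, with analytic vector fields $Z,Z_i$. This is a control system with controls $u_{iq}$. Let $\mathfrak g_k$ be the Lie algebra generated by $Z$ and the $Z_i$. It is a truncated characteristic algebra in the sense of \cite{sy}.

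\begin{lemma}\label{l2}
If (\ref{main}) is Darboux integrable, there is a number $r$ with the following properties.

(i) For all $k$, the rank of $\mathfrak g_k$ is at most $r$ at every point, both for (\ref{main}) and for $E=0$.

(ii) Let $\cL$ be the linearisation of $E$ at an entire solution of $E=0$, or a limit of constant multiples of such operators. Assume that its coefficient of $\p_x^p\p_t^q$ does not vanish for $x=0$, $-1\le t\le0$. Let $v$ run over the solutions of $\cL v=0$ that are formal series in $x$, smooth in $t$, and zero near $t=-1$. Then the series $v(x,0)$ span a space of dimension at most $r$.
\end{lemma}
\pf A $t$-integral does not depend on $u_{ij}$ with $j\ge q$, as one sees by taking the largest such $j$. If the given integrals have order at most $k_0$, they and their $x$-derivatives provide $q(k-k_0+1)$ independent functions on a space of dimension $q(k+1)$. These functions are annihilated by the $Z_i$ and by all brackets. So the rank is at most $r=qk_0+1$ on an open set, and hence everywhere. Scaling $u$ lets $\beta$ tend to $0$, and the bound passes to the limit.

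The jet of $(v,\dots,\p_t^{q-1}v)$ at $t=0$ equals $\int_{-1}^0\sum_iv_{iq}(t)Y_i(t)\,dt$, where $Y_i(t)$ is $Z_i$ transported along the solution from time $t$ to time $0$. The $Y_i$ are analytic, and their derivatives at $0$ are values of elements of $\mathfrak g_k$. This gives (ii) for linearisations. The bound passes to limits, because for fixed controls each coefficient of $v$ depends continuously on $\cL$. \hfill$\square$

\begin{lemma}\label{l3}
Up to interchanging $x$ and $t$, a Darboux integrable equation (\ref{main}) is obtained from an equation (\ref{xi}) by a substitution $u\to\tilde R(D_t)u$.
\end{lemma}
\pf {\it Factorisation.} Let
$$\Phi(\la;\mu)=\sum c_{\bf ij}\det(\la_s^i)_{i\in\bf i}\det(\mu_s^j)_{j\in\bf j}.$$
The function $\sum_{s\ge2}e^{\la_sx+\mu_st}$ with generic exponents solves $E=0$. Up to a factor, the linearisation at it has constant coefficients, and its symbol is $\Phi$ as a polynomial in $\la_1,\mu_1$.

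Write its truncation as ${\bf v}_t=\mathsf A{\bf v}+\mathsf B{\bf f}$. If $\mu_1$ is not an eigenvalue of $\mathsf A$, the jet of a solution $e^{\la_1x+\mu_1t}$ lies in the image of $(\mu_1-\mathsf A)^{-1}\mathsf B$, and hence in the space reachable from zero. A factor of $\Phi$ involving both $\la_1$ and $\mu_1$ would give $r+1$ such solutions with distinct $\la_1$, contrary to Lemma \ref{l2}. By skew-symmetry no irreducible factor involves both some $\la_i$ and some $\mu_j$. So $\Phi=F(\la)G(\mu)$.

{\it A two-term operator.} We must show that $F$ or $G$ is trivial. Suppose that neither is. For the rest of the proof, $F,G$ denote the slices and $\Xi,H$ the corresponding 2-forms in $x$ and $t$. If $H(T,\tilde T)=0$, then by the Cauchy--Binet formula
$$u=X(x)T(t)-\eps\tilde X(x)\tilde T(t)+M\sum_{s\ge3}e^{\la_sx+\mu_st}$$
solves $E=0$ for any $X,\tilde X$. As $M\to\infty$, the rescaled linearisation tends, up to an exponential factor, to
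$$\cL=AB-\eps\tilde A\tilde B,\qquad A=\Xi(X,\cdot),\quad \tilde A=\Xi(\tilde X,\cdot),\quad B=H(T,\cdot),\quad \tilde B=H(\tilde T,\cdot).$$
In the choices below, $A$ and $B$ have orders $p$ and $q$ and non-vanishing leading coefficients. So Lemma \ref{l2} applies for small $\eps$. Suppose that
\begin{equation}
A\phi_0=0,\qquad A\phi_{n+1}=\tilde A\phi_n,\qquad Bg_{n+1}=\tilde Bg_n, \label{chain}
\end{equation}
where the $g_n(t)$ vanish near $t=-1$. Then $\sum_{n\le r}\eps^n\phi_ng_n$ differs from a solution of $\cL v=0$ by $O(\eps^{r+1})$. We shall arrange that $\phi_0,\dots,\phi_r$ are linearly independent and that the vector $(g_0(0),\dots,g_r(0))$ can be prescribed arbitrarily. Taking the unit vectors and small $\eps$ then contradicts Lemma \ref{l2}.

{\it Choice of $X$ and $\tilde X$.} Suppose first that the curve $F(\la,\nu)=0$ has a component other than a line $\la=c$ or $\nu=n\la+c$ with $n\in\mathbb Z_{\ge0}$. Take a general point $(\la,\nu)$ on it and a generic $\kappa$. Put $X=e_\la$, $\tilde X=e_{\la+\kappa}$ and $\phi_n=\gamma_ne_{\nu+n\kappa}$. Then (\ref{chain}) reads
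$$\gamma_{n+1}F(\la,\nu+(n+1)\kappa)=\gamma_nF(\la+\kappa,\nu+n\kappa),$$
and none of these values of $F$ vanishes.

Otherwise symmetry gives $F=R(\la)R(\nu)P(\nu-\la)$, with $P$ odd of degree $e\ge3$. Take $R(D)X=1$ and $R(D)\tilde X=x^m$, and choose $\phi_0$ with $R(D)\phi_0=x+O(x^2)$. Solve (\ref{chain}) with zero initial data. Then $R(D)\phi_n$ vanishes at $x=0$ to order exactly $1+nm$, provided that
$$\sum_i(-1)^i\binom ei m^{\underline i}\,(1+nm)^{\underline{e-i}}\ne0,\qquad 0\le n<r.$$
Underlined exponents denote falling factorials. For $n\ne1$ the sum is a polynomial in $m$ with leading term $(n-1)^em^e$. For $n=1$ it is $e!$ times the coefficient of $z^e$ in $(1-z^2)^m(1+z)$. So any large integer $m$ will do.

{\it Choice of $T$ and $\tilde T$.} In both cases below, $B$ has constant coefficients up to an exponential factor. Extending $g_0$ by zero to the left, we have
$$\sum_{n\le r}\gamma_ng_n(0)=c\,g_0(0)+\int_{-\infty}^0\chi(t)g_0(t)\,dt$$
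with an exponential polynomial $\chi$. If this vanishes for all admissible $g_0$, then $c=0$ and $\chi=0$. It then also vanishes for $g_0=e^{zt}$ with large ${\rm Re}\,z$, the $g_n$ being the solutions that decay at $-\infty$. So it suffices to show that the resulting rational functions $h_n(z)=g_n(0)$ are linearly independent.

Write $G(\mu,\nu)=R(\mu)R(\nu)G_0(\mu,\nu)$, where $G_0$ has no factor in one variable. If $G_0=(\nu-\mu)^e$ with $e\ge3$, take $R(\p_t)T=1$ and $R(\p_t)\tilde T=t$. Then $B=\p_t^eR$ and $\p_t^e\tilde B=t\p_t^{2e}R$. Hence $h_n=\Pi\,(1/\Pi)^{(n)}$ with $\Pi=z^{2e}R(z)$. These functions have poles of different orders at $0$.

Otherwise take a generic $\tilde\mu$, and let $\mu$ be a root of $G_0(\tilde\mu,\cdot)$ farthest from $\tilde\mu$. Put $T=e^{\mu t}$, $\tilde T=e^{\tilde\mu t}$ and $\kappa=\tilde\mu-\mu\ne0$. Then
$$h_n(z)={\rm const}\cdot\frac{R(z)}{R(z+n\kappa)}\prod_{i=0}^{n-1}\frac{G_0(\tilde\mu,z+i\kappa)}{G_0(\mu,z+(i+1)\kappa)}.$$
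At $z=\mu-n\kappa$ the denominator contains $G_0(\mu,\mu)=0$, while the numerators in the product are non-zero by the choice of $\mu$. So the $h_n$ have infinitely many poles in total and span an infinite-dimensional space. They are the iterates of one linear operator applied to $1$, and are therefore independent. \hfill$\square$

\subsection{Finiteness}
The equation (\ref{xi}) of Lemma \ref{l3} inherits property (i) of Lemma \ref{l2}. Indeed, the substitution is a linear surjection of the state spaces, and the fields $Z,Z_i$ of (\ref{xi}) lift to combinations of those of (\ref{main}).

Let $U=(v_1,\dots,v_{N-1})$ be a tuple of analytic germs at $x=0$. Call $U$ {\it regular} if the coefficient of $D^p$ in $\Xi(U,\cdot)$ is non-zero at $0$. A {\it move} replaces a regular $U$ by a regular tuple
$$U'=(U,\phi)M,\qquad \Xi(U,\phi)\in\C\beta,$$
where $M$ is a constant $N\times(N-1)$ matrix of full rank. Moves are reversible, as one sees by completing $M$ to a matrix in $SL_N$.

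\begin{lemma}\label{l4}
If (\ref{xi}) has property (i), then the components of all tuples reachable by moves from a given regular tuple span a finite-dimensional space. This space contains every $\phi$ with $\Xi(U,\phi)\in\C\beta$ and $U$ reachable.
\end{lemma}
\pf We work with $k$-jets and find a bound independent of $k$. A move depends rationally on $U$, on $M$, on the constant $\Xi(U,\phi)$ and on the initial data of $\phi$.

Let $\Xi(U,\phi)=\beta$. If $C$ is a traceless companion matrix, the first $N-1$ components of $(U,\phi)e^{tC}$ form a trajectory of the control system. Such matrices generate $sl_N$. So moves close to the identity stay in one orbit of $\mathfrak g_k$; nearby multiples of $\beta$ are absorbed by rescaling $\phi$. By Nagano's theorem \cite{nag}, an orbit of a Lie algebra of analytic vector fields has dimension equal to the rank of the algebra on it. Here this is at most $r$.

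The Zariski closures of the sets reached in $n$ moves therefore form an increasing sequence of irreducible varieties of dimension at most $r$. The sequence is constant from its first repetition, so its $r$-th term $\cO$ is closed under moves. By reversibility, any reachable starting point gives the same $\cO$.

For a general $U\in\cO$, let $T^s(U)$ be the span of the derivatives of order at most $s$ of $v_1,\dots,v_{N-1}$ with respect to local coordinates on $\cO$. The curve $(v_1,\dots,v_{N-1}+\eps\phi)$ lies in $\cO$. Hence $\phi$, and so every component of $U'$, lies in $T^1(U)$. Differentiating $s$ times with respect to $U$ and the parameters of the move gives
$$T^s(U')\subset T^{s+1}(U)$$
for a general move. The ends of general chains of $r$ moves from $U$ are dense in $\cO$. So all components of all points of $\cO$ lie in $T^r(U)$, whose dimension is at most $(N-1)\binom{2r}r$. \hfill$\square$

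\medskip
The last step adapts the use of chains of rational curves to bound spaces of sections, as in \cite{nad}.

We call $\Xi$ and its symbol {\it finite} if the conclusion of Lemma \ref{l4} holds with $\beta=0$. Finiteness is preserved when some variables of $F$ are given generic values, since moves may keep exponential components fixed. It is also preserved when a factor $\prod R(\la_i)$ is removed, since moves lift through $R(D)$. A symbol with no factor in one variable is called {\it reduced}.

\begin{lemma}\label{l5}
Let $\Xi$ be finite and let $U$ be reachable from a tuple of exponentials. Then the kernel of $\Xi(U,\cdot)$ consists of exponential polynomials. Suppose further that
$$\Xi(U,\cdot)=\sum_{i=0}^ne_{\gamma+i\delta}A_i(D),\qquad \delta\ne0,\quad \deg A_0=p,\quad A_n\ne0,$$
with polynomials $A_i$. Then for each root $\rho$ of $A_0$ the kernel contains a function $\sum_{i=0}^dh_i(x)e_{\rho+i\delta}$, with polynomials $h_i$, such that $h_0=1$ and $A_n(\rho+d\delta)=0$.
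\end{lemma}
\pf A translation in $x$ only rescales the initial tuple, so the space of Lemma \ref{l4} is invariant under $D$. This proves the first claim. It also shows that, after a general translation, regularity need only be required at some point rather than at $0$.

The kernel splits according to the classes of exponents modulo $\mathbb Z\delta$. Within a class, the first term of a solution is annihilated by $A_0(D)$ and the last by $A_n(D)$. The kernel has dimension $p$, so the first terms exhaust the kernel of $A_0(D)$. \hfill$\square$

\section{Classification in the vanishing case}\label{s5}
\begin{theorem}\label{t2}
Let $x$ and $t$ be continuous and $\beta=0$. Equation (\ref{main}) is Darboux integrable if and only if, up to interchanging $x$ and $t$, it is obtained from an equation of Theorem \ref{t1} by the substitutions $u\to e^{cx}u$ and (\ref{pot}).
\end{theorem}
Sufficiency follows from Theorem \ref{t1} and the remark after Lemma \ref{l1}. By Lemmas \ref{l3} and \ref{l4}, it remains to find all finite reduced symbols, up to a common translation of the variables.

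\subsection{Bilinear equations}
Let $F(\la,\mu)$ be finite and reduced. Join two distinct numbers outside $\Bbbk$ by an edge if $F(\la,\mu)=0$, and let $\Lambda$ be a connected component of this graph. The functions $e_\la$, $\la\in\Lambda$, are reachable from one another, so $\Lambda$ is finite.

\begin{lemma}\label{l6}
Either $\Lambda$ is complete and $F$ has type $A$, or $\Lambda$ is the graph of a cross-polytope, a hexagon or a three-dimensional cube. In the latter cases $\Lambda$ is symmetric about a centre $c\in\Bbbk$, and opposite vertices are not adjacent. After $c$ is translated to $0$, $F$ has type $C$, $G_2$, or $B_3$ with $b\ne0$, respectively.
\end{lemma}
\pf {\it The roots of $F(\la,\cdot)$ are simple.} Let $\mu$ be a root of multiplicity $e$. Since $\la$ is generic, the lowest part of $F(\la+y,\mu+z)$ is a multiple of $(z-\vartheta y)^e$ with $\vartheta\ne0$.

Let $he_\la$ be reachable, with $h$ a polynomial of degree $m$. By Lemma \ref{l5}, the kernel of $\Xi(he_\la,\cdot)$ is spanned by functions $\tilde he_\mu$, where $\mu$ runs over the roots. The degree $n$ of $\tilde h$ satisfies
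$$\sum_i\binom ei(-\vartheta)^im^{\underline i}\,n^{\underline{e-i}}=0.$$
The multiplicities add up to $p$. So this equation must have $e$ distinct non-negative integer roots $n$, and all of them occur. Their mean is $\vartheta m+(e-1)/2$.

Suppose $e\ge2$. Taking $m=0$ shows that $xe_\mu$ is reachable. Going back from $xe_\mu$ to $\la$ gives the roots $0,\dots,e-2$ and $e-1+e/\vartheta$, whence $\vartheta>0$. Now each passage from $\la$ to $\mu$ and back, using the largest root, strictly raises the degree. This contradicts finiteness.

{\it A matching condition.} Let $\mathcal N(\la)$ be the set of roots of $F(\la,\cdot)$, that is, $\la$ and its neighbours. For distinct $\mu,\nu\in\mathcal N(\la)$ the function $e_\mu+\eps e_\nu$ is reachable. By Lemma \ref{l5},
\begin{equation}
\text{for each }\rho\in\mathcal N(\mu)\text{ there is }d\in\mathbb Z_{\ge0}\text{ with }\rho+d(\nu-\mu)\in\mathcal N(\nu). \label{gkm}
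\end{equation}
For adjacent $\mu,\nu$, conditions of this kind are familiar from graphs of torus actions \cite{gz}.

The automorphisms of $\C$ over $\Bbbk$ that preserve $\Lambda$ induce a finite transitive group $\Gamma$ on it. Give $\mathbb R\otimes_{\mathbb Q}\mathbb Q\Lambda$ a $\Gamma$-invariant scalar product. Then $\Lambda$ lies on a sphere centred at $0$. If $\rho\notin\mathcal N(\nu)$ in (\ref{gkm}), equality of norms gives
\begin{equation}
2(\rho-\mu,\nu-\mu)=(1-d)|\nu-\mu|^2\le0. \label{ang}
\end{equation}

{\it The graph.} Suppose that $\la,\mu,\rho$ form a triangle and that a fourth vertex $\nu$ is adjacent to $\la$ but not to $\mu,\rho$. Adding (\ref{ang}) to the same inequality with $\mu,\rho$ interchanged gives $|\rho-\mu|^2\le0$, which is absurd. By Olariu's theorem \cite{ol}, a connected graph without this induced subgraph is complete multipartite or has no triangles.

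Let $\Lambda$ be complete multipartite but not complete. Its parts have equal size by transitivity. The successive sides $\alpha_1,\dots,\alpha_4$ of an induced 4-cycle satisfy $(\alpha_i,\alpha_{i+1})\ge0$ by (\ref{ang}). Hence
$$-|\alpha_1+\alpha_3|^2=(\alpha_1+\alpha_3,\alpha_2+\alpha_4)\ge0.$$
So two vertices of one part have the same sum as two vertices of any other. The parts therefore have size two, and we get a cross-polytope.

Now let $\Lambda$ have no triangles, and let $\mu_i=\la+\alpha_i$, $1\le i\le s$, be the neighbours of $\la$, with $s\ge2$. The $\alpha_i$ have pairwise non-positive products and $(\alpha_i,\la)<0$, so they are linearly independent. By (\ref{gkm}) and (\ref{ang}), the neighbours of $\mu_i$ are $\la$ and
$$\la+\alpha_k+d_{ik}\alpha_i,\qquad d_{ik}=1-2(\alpha_i,\alpha_k)/|\alpha_i|^2\in\mathbb Z_{\ge1},\quad k\ne i.$$
Apply (\ref{gkm}) to the pair $\mu_i,\mu_j$. Adding a multiple of $\alpha_j-\alpha_i$ preserves the sum of the coefficients, and also the coefficient of $\alpha_k$ for $k\ne i,j$. Therefore $d_{ik}=d_{jk}$ and $d_{ij}=d_{ji}$, so all these numbers equal one integer $d$. If $d\ge2$, positivity of the Gram matrix gives $(s-1)(d-1)<2$. Then $s=d=2$ and $\Lambda$ is a regular hexagon. If $d=1$, then $\Lambda$ is an $s$-dimensional box. For $s=2$ this is a cross-polytope, so we may assume $s\ge3$.

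{\it The symbol.} The $\Gamma$-invariants of $\Bbbk(\Lambda)$ lie in $\Bbbk(\la)$. By L\"uroth's theorem they form a field $\Bbbk(z)$ with $z=P(\la)/Q(\la)$. We may take $P,Q$ coprime with $m=\deg P-\deg Q>0$. Then $\Lambda$ is the set of roots of $P-zQ$. If the graph is complete, $F$ is proportional to $Q(\la)P(\mu)-P(\la)Q(\mu)$, which is type $A$.

In the other cases expand the roots at $z=\infty$, and let $\ell(\la)$ be the coefficient of $z^{1/m}$. The map $\ell$ is additive. After rescaling $z$, it takes each $m$-th root of unity once on $\Lambda$ and vanishes on the other vertices. The roots are integral over $\Bbbk[z]$, so a $\Gamma$-invariant polynomial expression in them of degree less than $m$ lies in $\Bbbk$.

The set $\Lambda$ is centrally symmetric and has at least four points. Hence $m\ge2$, the centre lies in $\Bbbk$, and we translate it to $0$. For a cross-polytope, $P$ and $Q$ are then even and $F$ is proportional to
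$$\big(Q(\la)P(\mu)-P(\la)Q(\mu)\big)/(\la+\mu).$$
This is type $C$.

A hexagon has the vertices $\pm\la,\pm\mu,\pm(\la-\mu)$, where $\la,\mu$ are adjacent. This excludes $m=2$. So the sum of their squares is constant, that is, $\la^2-\la\mu+\mu^2=a$. This is type $G_2$.

For a box, the values of $\ell$ are $\frac12\sum\pm a_i$ with $a_i=\ell(\alpha_i)$. No $a_i$ is zero, since non-zero values are not repeated. The $a_i$ are not all parallel over $\mathbb R$, since that would give four distinct collinear values. No two are parallel, since a value would then lie inside an edge of the convex hull. So the hull has $2s$ vertices and $m=2s$. Change signs so that the $a_i$ lie in a half-plane, and order them by argument. For $1<i<s$ the value $\frac12\sum_ja_j-a_i$ is not a vertex of the hull, so it is zero. Hence $s=3$ and $m=6$.

The numbers $-\la,\mu_1,\mu_2,\mu_3$ have sum zero. Their second and fourth elementary symmetric functions are $\Gamma$-invariant, so they are constants $-a$ and $b\ne0$. Thus $y^3-ay+b/y$ takes the same value at $y=-\la$ and at $y=\mu_i$. Dividing by $\la+\mu_i$ gives
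\begin{equation}
\la\mu_i(\la^2-\la\mu_i+\mu_i^2-a)+b=0, \label{cube}
\end{equation}
which is type $B_3$. \hfill$\square$

\medskip
{\bf Remark.} The four graphs are those of the weight polytopes of the standard representations of $A_n$, $C_n$ and $G_2$ and of the spin representation of $B_3$. This is the reason for our labels.

\subsection{Minors of higher order}
\begin{lemma}\label{l7}
(i) If the slice of a symbol has type $A$, so does the symbol.

(ii) If $N\ge3$ and $(\la_1+\dots+\la_N-c)F$ has type $A$, then $F$ is trivial.
\end{lemma}
\pf (i) The symbol satisfies all three-term Pl\"ucker relations. Its values on the $N$-subsets of $p+1$ generic numbers are non-zero, and they are the coordinates of the form in some basis. The relations determine all these values recursively from those on subsets differing from a fixed subset in at most one element. The latter values can be matched by a product of 1-forms.

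(ii) Fixing variables and translating, we may assume $N=3$ and $c=0$. Let $\tilde F$ be the given product. For generic $\la,\mu$ let $\Lambda$ be the set of roots of $\tilde F(\la,\mu,\cdot)$ outside $\Bbbk$. Since $\tilde F$ has type $A$, these roots are simple and any generic pair $\nu,\rho\in\Lambda$ determines the same set. In particular $-\nu-\rho\in\Lambda$.

Suppose that distinct $\nu,\nu'\in\Lambda$ are algebraically dependent, and take $\rho\in\Lambda$ independent of them. Applying the last property twice gives $\rho+\nu-\nu'\in\Lambda$, and iteration makes $\Lambda$ infinite. So every pair is generic, and $\rho\mapsto-\nu-\rho$ permutes $\Lambda\setminus\{\nu\}$. Summing over $\rho$ shows that $(|\Lambda|-3)\nu$ is the same for all $\nu$. Hence $\Lambda=\{\la,\mu,-\la-\mu\}$ and $F$ is trivial. \hfill$\square$

\begin{lemma}\label{l8}
Let $F$ be finite, with $N\ge3$, and not of type $A$. Then the graph of its reduced slice is a cross-polytope whose centre does not depend on $\la_3,\dots,\la_N$.
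\end{lemma}
\pf By symmetry it suffices to treat $N=3$. Let $\Lambda_\mu$ be the graph of the reduced slice with one variable fixed at $\mu$. It is not complete, by Lemma \ref{l7}(i). Let $c(\mu)$ be its centre. For generic $\la,\mu$, a root $\nu$ of $F(\mu,\la,\cdot)$ is either a vertex of $\Lambda_\mu$ or algebraic over $\Bbbk(\mu)$. In the second case $F(\mu,\nu,\cdot)\equiv0$.

{\it Hexagons and cubes do not occur.} Let $\nu_1,\dots,\nu_s$, with $s=2$ or $3$, be the neighbours of $\la$ in $\Lambda_\mu$. Their sum is $\la+(s-1)c(\mu)$.

Suppose first that all $\nu_i$ are transcendental over $\Bbbk(\la)$. They are then also the neighbours of $\mu$ in $\Lambda_\la$. Comparing sums gives $(s-1)c(\mu)=\mu+c_0$ with $c_0\in\Bbbk$. For the hexagon, consider the finite set of exponents occurring in reachable generic pairs of exponentials. For each element $\mu$, the number $\mu+c_0$ is the mean of six distinct elements. This fails when $\mu$ maximises a general real linear functional that is non-negative on $c_0$. For the cube, $\nu_1\nu_2\nu_3$ is a symmetric rational function of $\la,\mu$. By (\ref{cube}), its only polar curve involving both variables is $2\la=\mu+c_0$, which is not symmetric.

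So some neighbour $\nu=\nu_1$ is algebraic over $\Bbbk(\la)$. A component of the conic or quartic $K=0$ that describes the edges is then defined over $\Bbbk$. The conic is irreducible, or else a pair of lines with non-real slopes, each of which determines $c$. The quartic (\ref{cube}) is irreducible: with $y=\la\mu_i$ it reads
$$(\la+\mu_i)^2=3y+a-b/y,\qquad(\la-\mu_i)^2=-y+a-b/y,$$
and neither these two functions nor their product are squares. In every case $K$ is defined over $\Bbbk$. So it divides $F$ in each pair of variables, and $\rho=\nu_2$ is also algebraic over $\Bbbk(\la)$. We have the moves
$$(e_\la,e_\mu)\to(e_\la,e_\mu+\eps e_\rho)\to(e_\nu,e_\mu+\eps e_\rho).$$
Let $K(\mu,\sigma)=0$. Since $F(\nu,\rho,\mu)\ne0$, Lemma \ref{l5} shows that some $\sigma+d(\rho-\mu)$ is a root of the non-zero polynomial $F(\nu,\rho,\cdot)$. Then $\sigma-d\mu$ is algebraic over both $\Bbbk(\la)$ and $\Bbbk(\mu)$, so it lies in $\Bbbk$. But $K=0$ contains no line of integer slope.

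{\it The centre is constant.} Suppose that $c(\mu)\notin\Bbbk$. Take two pairs of opposite vertices $\nu,\rho$ and $\la,\la'$ in a component of $\Lambda_\mu$. Since $\la+\la'=2c(\mu)$, we may assume that $\la,\nu$ is a generic pair.

If $F(\la,\nu,\rho)\ne0$, then $\nu,\rho$ are opposite in $\Lambda_\la$ as well, so $c(\mu)=c(\la)\in\Bbbk$, a contradiction. Otherwise $\mu,\rho$ are opposite in $\Lambda_\nu$. Then $2c(\mu)+\mu=2c(\nu)+\nu$ is a constant $c_0$, and $(\la_1+\la_2+\la_3-c_0)F$ has a slice of type $A$. By Lemma \ref{l7}, $F$ is trivial, again a contradiction. \hfill$\square$

\subsubsection*{Proof of Theorem \ref{t2}.}
Let $F$ be reduced and as in Lemma \ref{l8}, with the centre translated to $0$. By Lemma \ref{l7}(i), $F\prod_{i<j}(\la_i+\la_j)$ has type $A$. It vanishes at $\la_1=-\la_2$ and is reduced, so
\begin{equation}
F=\det\big(p_i(\la_j^2)\big)\Big/\prod_{i<j}(\la_i+\la_j) \label{quot}
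\end{equation}
for a basis $p_i$ of some space $\cP\subset\C[y]$ without common zeros. We claim that
\begin{equation}
\dim\{f\in\cP:\ yf\in\cP\}\ge N-2. \label{syz}
\end{equation}
It suffices to find a non-zero element of this space vanishing at $N-3$ generic points. Fixing $N-3$ variables and removing common factors reduces the claim to $N=3$. We may assume that the largest degree $n$ in $\cP$ is at least $3$.

Let $\la,\mu$ be generic, and let $\pi\in\cP$ be the non-zero element, unique up to a factor, that vanishes at $\la^2,\mu^2$. It has $n$ simple roots, all outside $\Bbbk$. Let $\Lambda$ be the set of their square roots. Any generic pair in $\Lambda$ determines $\Lambda$, and the roots of $F(\la,\mu,\cdot)$ form $\Lambda\setminus\{-\la,-\mu\}$. As in Lemma \ref{l6}, $\Lambda$ lies on the unit sphere of an invariant scalar product. Generic pairs are orthogonal, because an automorphism fixes one member and negates the other.

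Take $\nu\in\Lambda\setminus\{\pm\la,\pm\mu\}$. We may assume that $\la,\nu$ is a generic pair, so that $F(\la,-\la,\nu)\ne0$. Choose $\kappa$ so that
$$A_1(z)=\kappa F(\la,-\la,z)-F(\mu,-\mu,z)$$
vanishes at $\nu$. With $v=e_\la+\eps e_{-\mu}$ and $\tilde v=e_\mu+\eps\kappa e_{-\la}$ we have the moves
$$(e_\la,e_\mu)\to(e_\la,e_\nu)\to(v,e_\nu)\to(v,\tilde v),$$
and
$$\Xi(v,\tilde v,\cdot)=e_{\la+\mu}F(\la,\mu,D)+\eps A_1(D)+\eps^2\kappa\,e_{-\la-\mu}F(-\mu,-\la,D).$$

Apply Lemma \ref{l5} to any $\rho\in\Lambda\setminus\{\pm\la,\pm\mu\}$, and put $\rho'=\rho-d(\la+\mu)$. If $\kappa\ne0$, then $\rho'\in\Lambda$. As $\rho$ is orthogonal to $\la$ or to $\mu$, the equality $|\rho'|=1$ forces $d=0$. If $\kappa=0$, then $\rho'$ is algebraic over $\Bbbk(\mu)$ and hence orthogonal to $\la$. So $(\rho,\la)=d$, and again $d=0$. Thus $e_\rho$ itself lies in the kernel, and $A_1(\rho)=0$.

By (\ref{quot}), $F(\la,-\la,z)=\tau_\la(z^2)/(z^2-\la^2)$, where $\tau_\la\in\cP$ is non-zero and has a double root at $\la^2$. The polynomial
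$$\kappa(y-\mu^2)\tau_\la-(y-\la^2)\tau_\mu$$
therefore vanishes at all roots of $\pi$, and so equals $(\gamma y+\gamma')\pi$. Hence $yf\in\cP$ for $f=\kappa\tau_\la-\tau_\mu-\gamma\pi$. If $f$ were zero, the same relation would make $\tau_\mu$ proportional to $\pi$, whose roots are simple. This proves (\ref{syz}).

By the Kronecker normal form, $\cP$ has a basis made of strings $f,yf,y^2f,\dots$, and by (\ref{syz}) two strings suffice. So the rows of the determinant in (\ref{quot}) can be taken to be
$$Q,\ \la^2Q,\ \dots,\ \la^{2(l+j-1)}Q,\qquad P,\ \la^2P,\ \dots,\ \la^{2(j-1)}P,$$
with $P,Q$ even, $j\ge1$ and $l+2j=N$.

Then (\ref{quot}) is proportional to the symbol of type $C$, by a Pfaffian identity of the kind found in \cite{sun}. To verify it, divide both expressions by $\prod Q(\la_i)$ and treat $z_i=P(\la_i)/Q(\la_i)$ as independent variables. Both are skew-symmetric in the pairs $(\la_i,z_i)$, affine in each $z_i$, and homogeneous of degree $j$ in $z$. For type $C$, the coefficient of $\prod_{k>l+j}z_k$ is a constant multiple of the Cauchy--Vandermonde determinant
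$$\det\Big(1,\la_i,\dots,\la_i^{l-1},\frac1{\la_i+\la_{l+j+1}},\dots,\frac1{\la_i+\la_N}\Big)_{i\le l+j}
=\pm\frac{V(\la_1,\dots,\la_{l+j})V(\la_{l+j+1},\dots,\la_N)}{\prod_{i\le l+j<k}(\la_i+\la_k)},$$
where $V$ is the Vandermonde product. Laplace expansion of (\ref{quot}) gives the same coefficient. \hfill$\square$

\section{Non-vanishing case}
\begin{theorem}\label{t3}
Let $\beta\ne0$. In all three settings the equations
\begin{equation}
w_N=\beta\qquad\text{and}\qquad\omega(u,D_tu)=\beta, \label{nv}
\end{equation}
with $\omega\ne0$ given by (\ref{om}), are Darboux integrable. In the continuous case, (\ref{main}) is Darboux integrable if and only if, up to interchanging $x$ and $t$, it is obtained from one of them by a substitution (\ref{pot}).
\end{theorem}
\pf The first equation is the case treated in \cite{dt}. For both equations $\nabla\Xi$ is a product of 1-forms and $(\nabla\Xi)[u]=0$. So the recursion of Section \ref{s3} and Lemma \ref{l1} apply.

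Conversely, Lemma \ref{l3} reduces the question to (\ref{xi}). The moves for $\Xi$ with $\beta\ne0$ are exactly the moves for $D\Xi$ with $\beta=0$. By Lemma \ref{l4}, the symbol $\tilde F=(\la_1+\dots+\la_N)F$ is finite.

The graph of its reduced slice has edges $\la+\mu={\rm const}$. These join opposite vertices, since a finite set has at most one centre of symmetry. By Lemmas \ref{l6} and \ref{l7}(i), $\tilde F$ has type $A$. For $N\ge3$, Lemma \ref{l7}(ii) shows that $F$ is trivial, which gives the first equation. For $N=2$ we have
$$\tilde F=R(\la)R(\mu)\big(Q(\la)P(\mu)-P(\la)Q(\mu)\big)$$
with coprime $P,Q$. It vanishes at $\mu=-\la$, so $P$ and $Q$ are even. This gives the second equation. \hfill$\square$

\medskip
{\bf Remark.} By Lemma \ref{l1} and Theorems \ref{t2} and \ref{t3}, a partial differential equation (\ref{main}) is Darboux integrable exactly when it implies $w_n=0$ for some $n$.

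\section{General solutions}
For each equation of Theorem \ref{t1} and for (\ref{nv}), a generic solution satisfies a linear equation $Lu=0$ whose coefficients depend only on $x$. The operator comes from (\ref{rec}), (\ref{lin1}) or (\ref{lin2}). Hence
$$u=\sum_iX_i(x)T_i(t),$$
where the $X_i$ form a basis of the kernel of $L$.

For type $A$ we can take $L=P_N+\sum_{i<N}J_i(x)P_i$, with all $J_i$ and $T_i$ arbitrary. For the second equation in (\ref{nv}) we have $L=P-J(x)Q$ with $J$ arbitrary. By (\ref{om}), the numbers $\omega_{ij}=\omega(X_i,X_j)$ are constant, and the equation reduces to the single condition
$$\sum_{i,j}\omega_{ij}T_i\,D_tT_j=\beta.$$

\section*{Concluding remarks}
The determinant $w_N$ belongs to a list of Darboux integrable sums of minors that consists of two series and two exceptional families. For hyperbolic partial differential equations this list is complete.

For semi-discrete and lattice equations we have proved integrability only. Their full list is longer, since a shift can be replaced by a power of itself, and we have not determined it. Combinations of minors of different orders are also outside the scope of our theorems.

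\begin{thebibliography}{99}
\bibitem{darb} Darboux G 1915 {\it Le\c cons sur la th\'eorie g\'en\'erale des surfaces} vol 2 (Paris)
\bibitem{lez} Leznov A N 1980 On complete integrability of a nonlinear system of partial differential equations in two-dimensional space {\it Teoret. Mat. Fiz.} {\bf 42} 343--349
\bibitem{dem} Demskoi D K 2010 Integrals of open two-dimensional lattices {\it Theor. Math. Phys.} {\bf 163} 466--471
\bibitem{dt} Demskoi D K and Tran D T 2016 Darboux integrability of determinant and equations for principal minors {\it Nonlinearity} {\bf 29} 1973--1991 (arXiv:1411.5758)
\bibitem{sy} Shabat A B and Yamilov R I 1981 Exponential systems of type I and Cartan matrices {\it preprint} Ufa
\bibitem{hzy} Habibullin I, Zheltukhin K and Yangubaeva M 2011 Cartan matrices and integrable lattice Toda field equations {\it J. Phys. A} {\bf 44} 465202
\bibitem{ghy} Garifullin R, Habibullin I and Yangubaeva M 2012 Affine and finite Lie algebras and integrable Toda field equations on discrete space-time {\it SIGMA} {\bf 8} 062
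\bibitem{sm1} Smirnov S V 2015 Darboux integrability of discrete two-dimensional Toda lattices {\it Theor. Math. Phys.} {\bf 182} 189--210
\bibitem{sm2} Smirnov S V 2023 Integral preserving discretization of 2D Toda lattices {\it J. Phys. A} {\bf 56} 265204
\bibitem{fsy} Demskoi D K Characteristic integrals and general solution of the Ferapontov--Shabat--Yamilov lattice {\it preprint} arXiv:2412.19435
\bibitem{st} Startsev S Ya 2026 A new family of Darboux integrable partial differential equations {\it preprint} arXiv:2608.27709
\bibitem{as} Adler V E and Shabat A B 2012 Towards the theory of integrable hyperbolic equations of third order {\it preprint} arXiv:1206.4170
\bibitem{dix} Dixmier J 1984 Certaines alg\`ebres non associatives simples d\'efinies par la transvection des formes binaires {\it J. Reine Angew. Math.} {\bf 346} 110--128
\bibitem{katz} Katz N M 1990 {\it Exponential Sums and Differential Equations} (Princeton University Press)
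\bibitem{nag} Nagano T 1966 Linear differential systems with singularities and an application to transitive Lie algebras {\it J. Math. Soc. Japan} {\bf 18} 398--404
\bibitem{nad} Nadel A M 1991 The boundedness of degree of Fano varieties with Picard number one {\it J. Amer. Math. Soc.} {\bf 4} 681--692
\bibitem{gz} Guillemin V and Zara C 2001 1-skeleta, Betti numbers, and equivariant cohomology {\it Duke Math. J.} {\bf 107} 283--349
\bibitem{ol} Olariu S 1988 Paw-free graphs {\it Inform. Process. Lett.} {\bf 28} 53--54
\bibitem{sun} Sundquist T 1996 Two variable Pfaffian identities and symmetric functions {\it J. Algebraic Combin.} {\bf 5} 135--148
\end{thebibliography}
\end{document}
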